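\documentclass[10pt,a4paper,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{lmodern}

\title[Stable CMC surfaces in $\mathbb{S}^2\times\mathbb{S}^1$]{Classification of the closed stable constant mean curvature surfaces in $\mathbb{S}^2\times\mathbb{S}^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}

\newcommand{\Sp}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
We classify the closed immersed stable constant mean curvature surfaces of $\Sp^2\times\Sp^1(r)$ for every $r>0$: they are slices, rotational spheres, or coverings of products of two circles. Harmonic vector fields show that the genus is at most one. For tori we prove a stronger statement: the second eigenvalue of the Jacobi operator is negative unless the torus covers a product of circles. The proof applies conformal balancing to a harmonic Gauss map which is not conformal. A M\"obius transformation may increase the energy of such a map, and we deal with this by Morse theory on hyperbolic space.
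\end{abstract}

\maketitle

\section{Introduction}

A closed oriented surface $\Sigma$ immersed in an oriented Riemannian $3$-manifold has constant mean curvature (CMC) exactly when it is critical for the area under volume-preserving variations. Let $\nu$ be its unit normal, $A$ its shape operator and $H=\frac12\tr A$ its mean curvature. The second variation is governed by the Jacobi operator and its quadratic form,
\[
L=-\Delta-|A|^2-\Ric(\nu,\nu),\qquad Q(f)=\int_\Sigma fLf\,dv,
\]
and $\Sigma$ is called \emph{stable} if $Q(f)\ge0$ whenever $\int_\Sigma f\,dv=0$. We write $\lambda_1(L)<\lambda_2(L)\le\cdots$ for the eigenvalues of $L$. Stability implies $\lambda_2(L)\ge0$. All our surfaces are connected.

Closed stable CMC surfaces are round spheres in $\R^3$, by Barbosa and do Carmo \cite{BC}, and in $\Sp^3$ and $\mathbb H^3$, by Barbosa, do Carmo and Eschenburg \cite{BCE}. Ritor\'e and Ros \cite{RR} classified them in the real projective space, and Ros \cite{Ros07} studied them in the flat quotients of $\R^3$. When $\Ric\ge0$ their genus is at most three \cite{Ros06}. Souam \cite{Souam10} proved that the closed stable CMC surfaces of $\Sp^2\times\R$ are exactly the slices and the rotational spheres with $|H|\ge H_0$, for a constant $H_0\approx0.18$.

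We consider the compact quotients $\Sp^2\times\Sp^1(r)$, where $\Sp^2$ is the unit sphere and $\Sp^1(r)=\R/2\pi r\Z$. Their isoperimetric regions were found by Pedrosa and Ritor\'e \cite{PR} using symmetrization, which does not apply to surfaces that are merely stable. Souam \cite[Section 5]{Souam18} treated stable surfaces when the circle is long, namely $r\ge4/\sqrt3$. For short circles there are stable surfaces which do not come from closed surfaces of $\Sp^2\times\R$. Indeed, let $C_H\subset\Sp^2$ be a circle of geodesic curvature $2H$. The \emph{vertical torus}
\[
\mathbb T_H=C_H\times\Sp^1(r)
\]
is flat and has $L=-\Delta-(1+4H^2)$. Denote by $\mu(\Sigma)$ the first positive eigenvalue of $-\Delta$ on $\Sigma$. Then $\mu(\mathbb T_H)=\min\{1+4H^2,r^{-2}\}$, so $\mathbb T_H$ is stable if and only if $r^2(1+4H^2)\le1$.

Our main result is the classification for all $r$. There is no hypothesis on genus, symmetry or embeddedness.

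\begin{theorem}\label{thm.main}
Let $r>0$ and let $\Sigma$ be a closed oriented CMC surface immersed in $\Sp^2\times\Sp^1(r)$. Then $\Sigma$ is stable if and only if it is one of the following:
\begin{enumerate}
\item[(i)] a slice $\Sp^2\times\{t\}$;
\item[(ii)] the projection of a rotational CMC sphere of $\Sp^2\times\R$ with $|H|\ge H_0$;
\item[(iii)] a finite covering of a vertical torus $\mathbb T_H$, with $\mu(\Sigma)=1+4H^2$.
\end{enumerate}
Case {\rm(iii)} occurs for a given $H$ if and only if $r^2(1+4H^2)\le1$. In particular, stable surfaces of positive genus exist if and only if $r\le1$.
\end{theorem}

The proof has two parts. The first bounds the genus.

\begin{theorem}\label{thm.genus}
A closed oriented stable CMC surface immersed in $\Sp^2\times\Sp^1(r)$ has genus at most one.
\end{theorem}

The second part is the main one. It needs only the sign of the second eigenvalue.

\begin{theorem}\label{thm.tori}
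Every CMC torus $\Sigma$ immersed in $\Sp^2\times\Sp^1(r)$ has $\lambda_2(L)\le0$. Moreover, $\lambda_2(L)=0$ if and only if $\Sigma$ is a finite covering of $\mathbb T_H$ with $\mu(\Sigma)=1+4H^2$.
\end{theorem}

Theorem \ref{thm.main} follows from these two. A sphere lifts to $\Sp^2\times\R$ with the same Jacobi operator, so Souam's classification gives (i) and (ii). A stable surface of positive genus is a torus with $\lambda_2(L)\ge0$, hence it is as in (iii), and the surfaces in (iii) are clearly stable. Finally, a covering $\Sigma$ of $\mathbb T_H$ has $\mu(\Sigma)\le\mu(\mathbb T_H)$, which gives the restriction on $r$.

To prove Theorem \ref{thm.tori} we view $L$ as the Schr\"odinger operator of a harmonic map $N:\Sigma\to\Sp^3$, and we test it on the translates of $N$, balanced by M\"obius transformations as in Hersch \cite{Hersch} and Li and Yau \cite{LY}. For conformal harmonic maps this is an argument of Montiel and Ros \cite{MR}, which rests on the fact that M\"obius transformations do not increase the energy. Our map is nowhere conformal, and that fact fails already for $\mathbb T_H$. We use instead that the Hessian of the energy along the M\"obius orbit never has more than two positive eigenvalues.

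\subsection*{Notation}
Write the immersion as $(p,t)$, with $p\in\Sp^2\subset\R^3$, and put $p_a=\langle p,a\rangle$ for $a\in\R^3$. Let $u=\langle\nu,\partial_t\rangle$, and let $T=\partial_t-u\nu$ be the tangent field dual to $dt$, so that $|T|^2=1-u^2$. Let $J$ be the rotation by $\pi/2$ in $T\Sigma$. With $Aw=-\bar\nabla_w\nu$, the Gauss equation and $\bar\nabla\partial_t=0$ give
\begin{equation}\label{eq.basic}
K=\det A+u^2,\qquad\nabla u=-AT,\qquad\nabla T=uA,
\end{equation}
where $K$ is the Gaussian curvature. The potential of $L$ is
\[
V=|A|^2+1-u^2.
\]
For a vector-valued function, $Q$ denotes the sum of the values of $Q$ on its components.

\section{Proof of Theorem \ref{thm.genus}}

Harmonic vector fields were used as test functions by Palmer \cite{Palmer} and Ros \cite{Ros06,Ros07}, and for $\Sp^2\times\R\subset\R^4$ by Aiex and Hong \cite{AH}. As in \cite{Ros07}, most of the volume constraints turn out to hold automatically.

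Locally $F=(p,t)$ is an isometric immersion into $\R^4$, and $dF$ is globally defined. For a tangent field $X$ consider $\widehat X=dF(X):\Sigma\to\R^4$. The Gauss formula reads
\[
d\widehat X(w)=dF(\nabla_wX)+\langle Aw,X\rangle\nu-\big\langle w,X-\langle X,T\rangle T\big\rangle\,(p,0),
\]
and the three terms are mutually orthogonal. Hence
\[
|d\widehat X|^2=|\nabla X|^2+|AX|^2+|X-\langle X,T\rangle T|^2.
\]
Let $X$ be dual to a harmonic $1$-form. Then so is $JX$, and both fields satisfy the Bochner identity $\int_\Sigma|\nabla X|^2dv=-\int_\Sigma K|X|^2dv$. The endomorphism $I-T\otimes T$ has eigenvalues $1$ and $u^2$, and $2K=4H^2-|A|^2+2u^2$. Therefore
\begin{align}
Q(\widehat X)+Q(\widehat{JX})&=\int_\Sigma\big(-2K+|A|^2+1+u^4-2V\big)|X|^2dv\notag\\
&=-\int_\Sigma\big(4H^2+1-u^4\big)|X|^2dv.\label{eq.trace}
\end{align}

The first three components of $\widehat X$ have the form $\langle X,\nabla p_a\rangle$. They have mean zero because $X$ is divergence free, and the same holds for $JX$. If the genus is at least two, the space of harmonic fields has dimension at least four, so we can choose $X\not\equiv0$ with
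\[
\int_\Sigma\langle X,T\rangle\,dv=\int_\Sigma\langle JX,T\rangle\,dv=0.
\]
All components of $\widehat X$ and $\widehat{JX}$ then have mean zero. Since $X$ has isolated zeros, stability and \eqref{eq.trace} force $u^2\equiv1$. So $\Sigma$ covers a slice and is a sphere, a contradiction.\qed

\section{Proof of Theorem \ref{thm.tori}}

We begin with two lemmas on harmonic maps. Let $\Sigma=\C/\Lambda$ be a flat torus with coordinate $z=x+iy$. In the lemmas all derivatives, norms and integrals on $\Sigma$ refer to the flat metric. Let $N:\Sigma\to\Sp^3\subset\R^4$ be harmonic, that is,
\[
\Delta N+eN=0,\qquad e=|dN|^2.
\]
Such a map is real analytic. Its Hopf differential
\[
q=|N_x|^2-|N_y|^2-2i\langle N_x,N_y\rangle
\]
is holomorphic, hence constant. The eigenvalues of $dN^*dN$ are $(e\pm|q|)/2$, so $e\ge|q|$. We write $Q(f)=\int(|\nabla f|^2-ef^2)$. In the application this will be the form $Q$ of the introduction.

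\begin{lemma}\label{lem.symmetry}
Suppose that $q\ne0$ and that $Q$ has index at most one. Then $\partial_ve\equiv0$ for some $v\in\C\setminus\{0\}$.
\end{lemma}

\begin{proof}
Suppose not, and write $e_\sigma=e(\cdot+\sigma)$. Then the closed subgroup $G=\{\sigma\in\Sigma:e_\sigma=e\}$ is finite. Since $e>0$ and the index is at most one, the first positive eigenvalue of the problem $-\Delta f=\lambda ef$ is at least $1$. Translating, we obtain for every $\sigma$
\begin{equation}\label{eq.poincare}
\int e_\sigma f=0\quad\Longrightarrow\quad\int|\nabla f|^2\ge\int e_\sigma f^2,
\end{equation}
with equality only if $\Delta f+e_\sigma f=0$. Note also that $\int eN=-\int\Delta N=0$.

\medskip
\noindent\emph{Step 1: the energy along the M\"obius orbit.}
For $b\in\R^4$ put $b_0=\sqrt{1+|b|^2}$. Through $b\mapsto(b_0,b)$ we identify $\R^4$ with the hyperboloid in Minkowski space. We denote by $h$ the resulting hyperbolic metric and by $\Hess$ its Hessian. For $\theta\in\Sp^3$ let
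\[
\ell_\theta(b)=b_0+\langle b,\theta\rangle,\qquad\beta_\theta=\log\ell_\theta,\qquad
\gamma_b(\theta)=\Big(I+\frac{b\otimes b}{1+b_0}\Big)\frac{\theta+b/b_0}{\ell_\theta(b)}.
\]
The map $\gamma_b$ is the M\"obius transformation of $\Sp^3$ induced by the Lorentz boost taking $(1,0)$ to $(b_0,b)$. It multiplies lengths at $\theta$ by $\ell_\theta(b)^{-1}$, and every M\"obius transformation is some $\gamma_b$ followed by an isometry. The last fraction above is the Euclidean gradient of $\beta_\theta$.

The functions $b_0$ and $\ell_\theta$ are restrictions of linear forms, and the second form is null. Hence
\[
\Hess b_0=b_0h,\qquad\Hess\ell_\theta=\ell_\theta h,\qquad|d\beta_\theta|_h=1,\qquad\Hess\beta_\theta=h-d\beta_\theta\otimes d\beta_\theta.
\]
Define
\[
E(b)=\int|d(\gamma_b\circ N)|^2=\int e\,\ell_N(b)^{-2}.
\]
Then $E(0)=\int e$, and $dE_0=0$ because $\int eN=0$. Moreover,
\begin{equation}\label{eq.hessian}
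\Hess E=\int e\,\ell_N^{-2}\big(6\,d\beta_N\otimes d\beta_N-2h\big).
\end{equation}
Since $|d\beta_\theta|_h=1$, it follows that
\begin{equation}\label{eq.three}
\tr_h\big(\Hess E|_P\big)\le0\quad\text{for every $b$ and every $3$-plane $P\subset T_b\R^4$.}
\end{equation}

\medskip
\noindent\emph{Step 2: balancing.}
As $dN$ never vanishes, the push-forward of $e_\sigma\,dx\,dy$ by $N$ has no atoms. The lemma of Hersch and Li--Yau \cite{Hersch,LY} says that a finite measure without atoms on a sphere can be given zero center of mass by a M\"obius transformation. So there is $\alpha(\sigma)\in\R^4$ with
\begin{equation}\label{eq.balance}
\int e_\sigma\,\gamma_{\alpha(\sigma)}\circ N=0.
\end{equation}
Equivalently, $\alpha(\sigma)$ is a critical point of $b\mapsto\int e_\sigma\beta_N(b)$; this is the conformal barycenter of Douady and Earle \cite{DE}. The Hessian of this function is positive definite. Indeed, for a tangent vector $w\ne0$ we have $d\beta_\theta(w)^2=|w|_h^2$ for only two values of $\theta$, while $N$ is continuous and nonconstant. Thus $\alpha(\sigma)$ is unique, and it is smooth in $\sigma$ by the implicit function theorem. It depends only on $e_\sigma$, so we obtain a smooth map
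\[
\alpha:\Sigma/G\to\R^4,\qquad\alpha(0)=0,
\]
defined on a torus. We claim that
\begin{equation}\label{eq.strict}
E(\alpha(\sigma))>E(0)\quad\text{for all }\sigma\notin G.
\end{equation}
Let $b=\alpha(\sigma)$. Applying \eqref{eq.poincare} to the components of $\Phi=\gamma_b\circ N$ gives $E(b)\ge\int e_\sigma=E(0)$. If equality holds, then $\Delta\Phi+e_\sigma\Phi=0$, so $\Phi$ is harmonic and $|d\Phi|^2=e_\sigma$. Its Hopf differential $\ell_N(b)^{-2}q$ is then constant. As $q\neq0$, the function $\ell_N(b)$ is constant, so $e_\sigma=\ell_N(b)^{-2}e$ is a constant multiple of $e$. The two have the same integral, hence $\sigma\in G$. This proves \eqref{eq.strict}.

\medskip
\noindent\emph{Step 3: nondegeneracy.}
Let $v\in\C\setminus\{0\}$ and $a=d\alpha_0(v)$. We claim that
\begin{equation}\label{eq.nondeg}
\Hess_0E(a,a)>0.
\end{equation}
The maps $\Phi_s=\gamma_{\alpha(sv)}\circ N(\cdot-sv)$ satisfy $\int e\Phi_s=0$ and $Q(\Phi_s)=E(\alpha(sv))-E(0)$. Their derivative at $s=0$ is
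\[
W=\tilde a-\partial_vN,\qquad\tilde a=a-\langle a,N\rangle N.
\]
Thus $\int eW=0$. Since the components of $\Phi_0=N$ lie in the kernel of $Q$ and $dE_0=0$, differentiating twice gives
\[
\Hess_0E(a,a)=2Q(W)\ge0.
\]
If this vanishes, the equality case of \eqref{eq.poincare} gives
\[
0=(\Delta+e)W=\big(e\,\tilde a-2\,dN\,dN^*\tilde a\big)+\big(2e\langle a,N\rangle+\partial_ve\big)N.
\]
The first bracket is orthogonal to $N$, so both brackets vanish. The eigenvalues of $dN\,dN^*$ are $0$ and $(e\pm|q|)/2$, and none of them equals $e/2$. Hence $\tilde a\equiv0$, and $a=0$ because $N$ is nonconstant. The second bracket now gives $\partial_ve\equiv0$, contrary to our assumption. This proves \eqref{eq.nondeg}.

In particular $d\alpha_0$ is injective, and $\Hess_0E$ is positive definite on its image $\Pi$. The two largest eigenvalues of $\Hess_0E$ are therefore positive, and by \eqref{eq.three} the other two are negative.

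\medskip
\noindent\emph{Step 4: a topological obstruction.}
We use Morse theory for partially convex functions, in the spirit of Andreotti and Frankel \cite{AF}. From $\ell_\theta\ge1/(2b_0)$ we get $E\le4E(0)b_0^2$ and $|dE|_h\le2E\le8E(0)b_0^2$. Choose a smooth convex nondecreasing function $\chi$ such that $\chi(b_0)$ vanishes near the image of $\alpha$ and $\chi'(s)\ge s^2$ for large $s$. For $\varepsilon>0$ put
\[
\varphi=-E+\chi(b_0)+\varepsilon b_0,\qquad c=\varphi(0).
\]
If $\varepsilon$ is small, then:
\begin{enumerate}
\item[(a)] $\varphi\to+\infty$ at infinity, and its critical set is compact;
\item[(b)] $\Hess\varphi$ has positive trace on every $3$-plane;
\item[(c)] $0$ is a nondegenerate critical point of index $2$, and $\Hess_0\varphi$ is negative definite on $\Pi$;
\item[(d)] $\varphi\circ\alpha<c$ on $(\Sigma/G)\setminus\{0\}$.
\end{enumerate}
Here (b) follows from \eqref{eq.three} and the strict convexity of $b_0$, and (c) follows from Step 3. For (d), let $\rho$ be the distance to $0$ in $\Sigma/G$. By \eqref{eq.strict} and \eqref{eq.nondeg}, $E\circ\alpha-E(0)$ is at least a positive multiple of $\rho^2$, whereas $b_0\circ\alpha-1=O(\rho^2)$.

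These four properties survive a $C^2$-small perturbation of $\varphi$ supported in a fixed compact set not containing $0$. So we may assume that $\varphi$ is a Morse function and that $0$ is its only critical point at the level $c$. By (b), all its critical points have index at most $2$.

Write $Y_s=\{\varphi\le s\}$ and use homology with $\Z_2$ coefficients. By \cite[\S3]{Milnor}, $Y_c$ is a deformation retract of $Y_{c+\delta}$ for small $\delta>0$, and for large $s$ the set $Y_s$ is obtained from $Y_{c+\delta}$, up to homotopy, by attaching cells of dimension at most $2$. Hence $H_3(Y_s,Y_c)=0$, and $H_2(Y_c)$ injects into $H_2(Y_s)$. Every $2$-cycle bounds in $\R^4$, hence in $Y_s$ for large $s$. It follows that
\begin{equation}\label{eq.homology}
H_2(Y_c)=0.
\end{equation}

On the other hand, by (d), $\alpha$ maps $\Sigma/G$ into $Y_c$ and $\alpha^{-1}(0)=\{0\}$. Take Morse coordinates $(\xi,\eta)\in\R^2\times\R^2$ on a neighborhood $U$ of $0$, so that $\varphi=c-|\xi|^2+|\eta|^2$. On $Y_c\cap U$ the map $\xi$ vanishes only at $0$. By excision it defines a homomorphism
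\[
H_2(Y_c)\to H_2(Y_c,Y_c\setminus\{0\})\to H_2(\R^2,\R^2\setminus\{0\})=\Z_2,
\]
which sends $\alpha_*[\Sigma/G]$ to the local degree of $\xi\circ\alpha$ at $0$. By (c), $d\xi_0$ is injective on $\Pi$. So $\xi\circ\alpha$ is a local diffeomorphism at $0$, and this degree is $1$. This contradicts \eqref{eq.homology}.
\end{proof}

The next lemma transfers the symmetry from $e$ to $N$. It is a variant of the argument with holomorphic differentials behind Calabi's rigidity theorem \cite{Calabi}.

\begin{lemma}\label{lem.equivariance}
If $e_x\equiv0$, then $N_x=\Omega N$ for a constant skew-symmetric matrix $\Omega$ whose range is contained in the linear span of $N(\Sigma)$.
\end{lemma}

\begin{proof}
For $z,w\in\C$ let $k(z,w)=\langle N(z+w),N(z-w)\rangle$ and $e_\pm=e(z\pm w)$. Adding and subtracting the equations satisfied by the two factors, we find
\begin{equation}\label{eq.two}
(\Delta_z+\Delta_w)k=-2(e_++e_-)k,\qquad\nabla_z\cdot\nabla_wk=-(e_+-e_-)k.
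\end{equation}
Since $e_x=0$, the function $D=\partial_xk$ also solves \eqref{eq.two}. Expand it as $\sum D_n(z,w)$, with $D_n$ a homogeneous polynomial of degree $n$ in $w$. As $k(z,0)=1$ and $k$ is even in $w$, we have $D_0=D_1=0$.

Suppose that $D_n$, with $n\ge2$, is the first term which does not vanish identically. The terms of degree $n-2$ in the first equation give $\Delta_wD_n=0$, so $D_n=\operatorname{Re}(g(z)w^n)$ for some $g:\Sigma\to\C$. The terms of degree $n-1$ in the second equation give $\operatorname{Re}(g_{\bar z}w^{n-1})=0$. Thus $g$ is holomorphic, hence constant. But $D_n(\cdot,w)$ is the $x$-derivative of a function on $\Sigma$, so it has mean zero for each $w$. Hence $g=0$, a contradiction.

By analyticity $D\equiv0$, that is,
\begin{equation}\label{eq.skew}
\langle N_x(z),N(z')\rangle=-\langle N(z),N_x(z')\rangle\quad\text{for all }z,z'.
\end{equation}
Let $S$ be the span of $N(\Sigma)$; it contains the values of $N_x$. If $\sum c_jN(z_j)=0$, then by \eqref{eq.skew} the vector $\sum c_jN_x(z_j)\in S$ is orthogonal to $S$, hence zero. So $N(z)\mapsto N_x(z)$ defines an endomorphism of $S$, which is skew-symmetric by \eqref{eq.skew}. Extend it by zero on $S^\perp$.
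\end{proof}

Now let $\Sigma$ be a CMC torus immersed in $\Sp^2\times\Sp^1(r)$, with its induced metric.

\subsection*{The Gauss map}
Identify the ambient tangent space at $(p,t)$ with $\R^3$, by including $T_p\Sp^2$ and sending $\partial_t$ to $p$. Orient $\Sigma$ so that $Jw=\nu\times w$. For $a\in\R^3$, the field $Z_a=a\times p$ is Killing, with $\bar\nabla_wZ_a=p_a\,p\times w$. Its normal component is $R_a=\langle a,p\times\nu\rangle$. Define
\[
N=(p\times\nu,\,u):\Sigma\to\Sp^3\subset\R^3\times\R.
\]
The components of $N$ are normal components of Killing fields. Hence $LN=0$, so $N$ is harmonic with $|dN|^2=V$ (compare Bittencourt and Ripoll \cite{BR}).

We need two identities. Writing $\top$ for the part tangent to $\Sigma$, we have
\begin{equation}\label{eq.gradR}
\nabla R_a=p_aJT-AZ_a^\top.
\end{equation}
As $a$ runs over an orthonormal basis, $\sum p_a^2=1$, $\sum p_aZ_a=0$ and $\sum Z_a^\top\otimes Z_a^\top=I-T\otimes T$. Together with $\nabla u=-AT$, this gives the first identity:
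\begin{equation}\label{eq.pullback}
dN^*dN=A^2+JT\otimes JT.
\end{equation}

For the second, let $B_a=a-p_ap=p\times Z_a$ be the ambient gradient of $p_a$. Then $B_a^\top=\nabla p_a$ and $\bar\nabla_wB_a=-p_a(w-\langle w,p\rangle p)$. It follows that
\[
\nabla\langle B_a,\nu\rangle=up_aT-A\nabla p_a,\qquad
J\nabla p_a=\nu\times(p\times Z_a)=R_aT-uZ_a^\top.
\]
Using \eqref{eq.gradR} and $AJ+JA=2HJ$, we obtain
\begin{equation}\label{eq.current}
u\nabla R_a-R_a\nabla u=up_aJT+AJ\nabla p_a=J\nabla\big(\langle B_a,\nu\rangle+2Hp_a\big).
\end{equation}

\subsection*{The Gauss map is not conformal}
By \eqref{eq.pullback}, the trace-free part of $dN^*dN$ is
\[
2H(A-HI)-\Big(T\otimes T-\frac{|T|^2}{2}I\Big),
\]
which is the differential of Abresch and Rosenberg \cite{AR}. Suppose that it vanishes identically. If $H=0$, then $T\equiv0$ and $\Sigma$ covers a slice, which is impossible for a torus. If $H\ne0$, then \eqref{eq.basic} gives
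\[
du=-\frac{4H^2+1-u^2}{4H}\,dt.
\]
So $dt$ is exact, and $T$ has a zero. At each zero of $T$ we have $A=HI$ and $\nabla T=\pm HI$, so the zero is isolated and has index $+1$. This contradicts the Poincar\'e--Hopf theorem.

From now on write $\Sigma=\C/\Lambda$ conformally and use the flat metric. By conformal invariance, $N$ is harmonic, $e\,dx\,dy=V\,dv$, and the two definitions of $Q$ agree. We have just shown that $q\ne0$. In particular $Q(1)=-\int e<0$, so $\lambda_1(L)<0$. Since $LN=0$, it follows that
\[
\lambda_2(L)\le0.
\]
By \eqref{eq.current}, the $1$-form $u\,dR_a-R_a\,du$ is the Hodge dual of an exact form, and this is a conformally invariant property. Its two coefficients therefore have mean zero:
\begin{equation}\label{eq.flux}
\int(u\,\partial_xR_a-R_au_x)=\int(u\,\partial_yR_a-R_au_y)=0\quad\text{for all }a\in\R^3.
\end{equation}

\subsection*{The equality case}
Assume that $\lambda_2(L)=0$, so that $Q$ has index one. By Lemma \ref{lem.symmetry} we may rotate the coordinate $z$ so that $e_x\equiv0$. By Lemma \ref{lem.equivariance}, $N_x=\Omega N$. We shall show that $u\equiv0$. Suppose not.

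Let $\mathbf n=(0,0,0,1)$, so that $u=\langle N,\mathbf n\rangle$. Integrating by parts in \eqref{eq.flux} gives $\int uN_x=0$. Hence
\[
\int u_x^2=-\int uu_{xx}=-\Big\langle\Omega\int uN_x,\,\mathbf n\Big\rangle=0.
\]
So $u$ depends only on $y$. Then $\Omega\mathbf n$ is orthogonal to $N(\Sigma)$ and lies in its span, so $\Omega\mathbf n=0$. Thus $\Omega$ is a skew-symmetric endomorphism of $\R^3\times\{0\}$.

If $a\in\R^3$ and $\Omega a=0$, then $R_a$ also depends only on $y$. The functions $u$ and $R_a$ both solve $f''+ef=0$, so their Wronskian is constant, and it is zero by \eqref{eq.flux}. Therefore $R_a$ is a constant multiple of $u$. If $\Omega$ were zero, this would hold for every $a$, and $N$ would take values in a line and be constant. So $\Omega$ generates the rotation about some unit vector $a$ with angular speed $m\ne0$. Writing $R_a=\kappa u$ for this $a$, we get
\[
|N_x|^2=|\Omega N|^2=m^2\big(1-(1+\kappa^2)u^2\big).
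\]
Since $e=2|N_x|^2-\operatorname{Re}q$, there are constants $c_1\in\R$ and $c_2>0$ with
\[
e=c_1-c_2u^2.
\]
We conclude with a nodal domain argument like that of Ritor\'e and Ros \cite{RR}. Differentiating $\Delta u+eu=0$ shows that $\psi=u_y$ satisfies
\[
\Delta\psi+e\psi=2c_2u^2\psi.
\]
The function $u$ is not constant, because $e>0$ and $u\not\equiv0$. So $\psi\not\equiv0$, and $\psi$ changes sign because it has mean zero. Its positive and negative parts $\psi^\pm$ satisfy
\[
Q(\psi^\pm)=-2c_2\int u^2(\psi^\pm)^2<0,
\]
since $u$ cannot vanish on an open set where $u_y\ne0$. They are orthogonal for $Q$. Hence the index of $Q$ is at least two, a contradiction.

Thus $u\equiv0$. Then $T=\partial_t$ is tangent to $\Sigma$, and $AT=0$ by \eqref{eq.basic}, so $A(JT)=2H\,JT$. It follows that the $\R^3$-valued function $\nu+2Hp$ is a constant vector $\omega$, with $|\omega|^2=1+4H^2$. The map $p$ takes values in the circle $\{\langle p,\omega\rangle=2H\}$, whose geodesic curvature is $2H$. So the immersion is a local isometry into a vertical torus $\mathbb T_H$, and by compactness it is a finite covering.

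Finally, on any finite covering $\Sigma$ of $\mathbb T_H$ we have $\lambda_2(L)=\mu(\Sigma)-(1+4H^2)$. This gives the condition on $\mu(\Sigma)$ and the converse.\qed

\begin{remark}
The bound \eqref{eq.three} cannot be replaced by the concavity of $E$ at $0$. For $\mathbb T_H$ the map $N$ winds with constant speed around a great circle. By \eqref{eq.hessian}, $\Hess_0E$ then has the eigenvalues $E(0)$ and $-2E(0)$, each with multiplicity two.
\end{remark}

\end{document}
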